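# Certified first-order enclosures of the blow-up time for semilinear convection–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a maximum-norm a posteriori bound, with explicit constants, for semilinear convection–diffusion equations. It applies to discontinuous Galerkin (dG) approximations and to every locally Lipschitz nonlinearity. The exact and numerical solutions are compared at slightly different times, and for power nonlinearities this gives a computable interval containing the blow-up time. For the implicit–explicit (IMEX) Euler dG scheme on a polygon, with a sufficiently fine mesh, we prove that the conditions of the estimator are met and that the interval has length O(1/N) after N time steps. No monotonicity, symmetry, blow-up rate or location of the blow-up set is assumed.

## 1. Introduction

Consider

$$u_t=Lu+f(x,t,u)\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0, \tag{1}$$

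where $Lv=\operatorname{div}(\varepsilon\nabla v-av)$, $\varepsilon>0$ and $\operatorname{div}a=0$. Let $T^*$ be the maximal existence time in $L^\infty$. Throughout, $\|\cdot\|$ is the norm of $L^\infty(\Omega)$ and $\|\cdot\|_r$ that of $L^r(\Omega)$.

### Previous results

Metcalfe [M, Theorem 5.1] proved a conditional $L^\infty(L^2)$ a posteriori bound for the IMEX dG discretisation of (1) on a polygon, with $f=u^2-f_0$; see also Cangiani, Georgoulis, Kyza and Metcalfe [CGKM]. Unspecified constants enter both the bound and its condition. His experiments indicate that the condition holds up to a distance of about $N^{-1/2}$ from $T^*$. He conjectured [M, §5.6] that a maximum-norm analysis might recover the better rates seen for ODEs.

The strongest later bounds of this kind that I know are those of Kyza and Metcalfe [KM] and, for high-order time stepping, Metcalfe and Wihler [MW]. They hold in the maximum norm for locally Lipschitz $f$, but require conforming elements and $a=0$. Both papers describe nonsymmetric operators as out of reach of their approach. Maximum-norm bounds with convection are known for linear stationary problems [DFK].

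The estimators of [M, CGKM, KM, MW] bound $T^*$ only from below, and their rates of approach to $T^*$ are observed numerically, not proved. Related results are:

- convergence of numerical blow-up times [U], and an a priori rate for a spatial semidiscretisation [GR];
- a computer-assisted enclosure of the blow-up time, demonstrated on a one-dimensional Fujita problem [MSHNO];
- the rate $O(1/N)$ for ODEs, by Hoel and Meo [HM].

### What is new

1. **Theorem 1** is a maximum-norm bound that allows convection, dG elements, any dimension and any locally Lipschitz $f$. All its constants are explicit. It bounds $T^*$ from below and, under a power-growth condition, from above.
2. **Theorem 2** proves that the estimator succeeds, and encloses $T^*$ to within $C/N$, for every blow-up solution of the autonomous problem with $f=|u|^p+g(x)$, $p\ge2$, and regular data on any Lipschitz polygon. This is the order of the time stepping, with no logarithmic loss. It gives the first-order rate anticipated in [M], for a two-sided bound.
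3. **Corollary 3** is a Lipschitz bound for $T^*$ as a function of $u_0$. For the subcritical equation without convection, on a different class of domains, such a bound was proved up to a logarithmic factor by Groisman, Rossi and Zaag [GRZ]. Lipschitz bounds were known for special classes of data [CR].

The main idea is to let the exact solution run on a slightly slower or faster clock. The change of clock absorbs the unstable part of the error. Fife and McLeod [FM] used a device of this type for travelling fronts. The reconstructions we use are standard [EV, MN].

**Limitations.** We require bounded data. The spatial part of the estimator involves gradients, so it has the order of the estimator in [M] and not that in [KM]. It is not robust as $\varepsilon\to0$. As in the experiments of [M], Theorem 2 concerns the number of time steps on a sufficiently fine mesh; the mesh size needed is not quantified.

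## 2. Results

### 2.1. The estimator

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $u_0\in L^\infty$. Let $a(x,t)$ be bounded and divergence free. Let $f(x,t,v)$ be measurable and, for $(t,v)$ in bounded sets, uniformly bounded and uniformly Lipschitz in $v$. Then (1) has a unique maximal weak solution that is bounded on compact subintervals of $[0,T^*)$. It is unbounded on $[0,T^*)$ if $T^*<\infty$.

Fix $r>d$ with $r\ge2$, and put

$$\alpha=\frac1d-\frac1r,\qquad C_*=\frac{2|\Omega|^{\alpha}}{\sqrt d\,(1-4^{-\alpha})}.$$

Let $0=t_0<\dots<t_N$, $I_k=[t_{k-1},t_k]$ and $\tau_k=t_k-t_{k-1}$. We write $s$ for numerical time. The input of the estimator is any pair $(V,\sigma)$ of a function and a vector field such that

- $V\in L^2(0,t_N;H_0^1)$ and $\sigma+\varepsilon\nabla V\in L^\infty(0,t_N;L^r)$;
- $V$, $V_s$ and $A:=-\operatorname{div}\sigma$ are bounded.

The following recursion is run once for each sign $\pm$. Start with $q_0\ge\|u_0-V(0)\|$ and $\theta(0)=0$. At step $k$ choose $\gamma_k\in[0,1)$ and $c_k\ge1$, and define

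$$\theta'=1\mp\gamma_k\ \text{ on }I_k,\qquad F(s)=\sigma(s)+\varepsilon\nabla V(s)-a(\theta(s))V(s),$$

$$\zeta_k=\frac{C_*}{\varepsilon}\operatorname*{ess\,sup}_{s<t_k}\|F(s)\|_r,$$

$$D_k=\max\Big\{0,\ \operatorname*{ess\,sup}_{\Omega\times I_k}\ \max_{|\xi|\le\zeta_k}\ \pm\Big[\theta'\big(A+f(x,\theta,V\pm q_{k-1}+\xi)\big)-V_s\Big]\Big\},$$

$$q_k=q_{k-1}+c_k\tau_kD_k .$$

Let $\Lambda_k$ be a common Lipschitz constant of the functions $f(x,\theta(s),\cdot)$, $(x,s)\in\Omega\times I_k$, on the interval $|v|\le\max_{I_k}\|V\|+q_k+\zeta_k$. Step $k$ is *admissible* if

$$c_k(1-\tau_k\theta'\Lambda_k)\ge1. \tag{2}$$

Superscripts $\pm$ distinguish the two runs. Note that $\theta^+(s)\le s\le\theta^-(s)$.

**Theorem 1.** *Suppose all steps are admissible for both signs.*

**(a)** *For each sign, and each $s\in I_k$ with $\theta^\pm(s)<T^*$,*

$$\pm\big(u(\theta^\pm(s))-V(s)\big)\le q_k^\pm+\zeta_k^\pm\quad\text{a.e. in }\Omega.$$

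**(b)** $T^*>T_-:=\theta^+(t_N)$.

**(c)** *Suppose also that $f(x,t,v)\ge|v|^p-b$, with $p\ge2$ and $b\ge0$. Let $0\le\psi\in C_c^2(\Omega)$ and $\lambda\ge 0$ satisfy*

$$\int\psi=1,\qquad \sup_t\int_{\{\psi>0\}}\frac{(\varepsilon\Delta\psi+a\cdot\nabla\psi)^2}{\psi}\le\lambda^2 .$$

*If $Y_0:=\int V(t_N)\psi-q_N^--\zeta_N^-$ is positive and $Y_0^p\ge2(\lambda Y_0+b)$, then*

$$T^*\le T_+:=\theta^-(t_N)+\frac{2Y_0^{1-p}}{p-1}.$$

The choice $\gamma_k=0$ gives an ordinary bound for $\|u(s)-V(s)\|$ on $[0,t_N]$. In that case, with the residual $R=V_s-A-f(V)$,

$$D_k\le\|R\|_{L^\infty(\Omega\times I_k)}+\Lambda_k(q_{k-1}+\zeta_k).$$

### 2.2. The IMEX dG scheme

Take a conforming simplicial mesh and the space $\mathbb V_h$ of discontinuous piecewise polynomials of a fixed degree at least one. Let $\Pi$ be the $L^2$ projection onto $\mathbb V_h$. Let $B_h$ be the upwind symmetric interior penalty form of $-L$ (called $B+K_h$ in [M]), with a penalty large enough for coercivity. The scheme is $U^0=\Pi u_0$ and

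$$\Big(\frac{U^k-U^{k-1}}{\tau_k},v\Big)+B_h(t_k;U^k,v)=\big(f(\cdot,t_{k-1},U^{k-1}),v\big)\qquad\forall v\in\mathbb V_h. \tag{3}$$

We make three reconstructions.

- $V^k\in\mathbb V_h\cap H_0^1$ is the usual nodal average of $U^k$ [KP].
- $A^k\in\mathbb V_h$ is defined by $(A^k,v)=-B_h(t_k;U^k,v)$ for all $v\in\mathbb V_h$. If $Lu_0$ is bounded, we take instead $A^0=\Pi Lu_0$ at $k=0$.
- $\sigma^k$ minimises $\|\sigma+\varepsilon\nabla V^k-a(t_k)V^k\|_2$, subject to $-\operatorname{div}\sigma=A^k$, in the Raviart–Thomas space whose divergences fill $\mathbb V_h$.

Interpolating linearly in time gives a pair $(V,\sigma)$ as in §2.1. Since $\|V-U\|$ is computable, Theorem 1 also bounds $u-U$. The theorem does not depend on this particular construction. It applies equally with changing meshes, local flux reconstructions or higher-order time stepping.

### 2.3. Success of the estimator

**Assumption (H).** $\Omega\subset\mathbb R^2$ is a bounded Lipschitz polygon, not necessarily convex. The field $a\in W^{1,\infty}(\Omega)^2$ is divergence free and independent of time. We have $f=|v|^p+g(x)$ with $p\ge2$ and $g\in C(\overline\Omega)$. Finally, $u_0\in H_0^1$, $Lu_0\in C(\overline\Omega)$ and $T^*<\infty$.

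The case $p=2$, $g=-f_0$ is the autonomous equation of [M].

Use a fixed mesh of size $h$ from a shape-regular quasi-uniform family. Given $\tau>0$, choose the time steps by

$$M_k=\max\{1,\|V^0\|,\dots,\|V^k\|\},\qquad \rho_k=\min\{t_k+\tau^2,\,M_k^{1-p}\},\qquad \tau_{k+1}=\tau\sqrt{\rho_k}. \tag{4}$$

For large $M_k$ this is essentially the ODE rule of [HM]. Stop at the first $N$ with $M_N^{p-1}\ge1/\tau$. In the estimator take

$$r=4,\qquad c_k=2,\qquad \gamma_k=32p\,\frac{q_{k-1}}{M_{k-1}},\qquad \Lambda_k=p(M_k+q_k+\zeta_k)^{p-1}.$$

In part (c), let $x_0$ be a maximum point of $V^N$, and take $b=\|g\|$ and

$$r_0^2=2^{p+8}\varepsilon M_N^{1-p},\qquad \psi=\frac5{\pi r_0^2}\Big(1-\frac{|x-x_0|^2}{r_0^2}\Big)_+^4,\qquad \lambda=\frac{55\varepsilon}{r_0^2}+\frac{6\|a\|}{r_0}.$$

This $\lambda$ is valid because $\int(\Delta\psi)^2/\psi=\frac{8960}{3}r_0^{-4}$ and $\int|\nabla\psi|^2/\psi=\frac{80}{3}r_0^{-2}$.

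**Theorem 2.** *Assume (H). There are $C,\tau_*,q_*>0$, depending only on the data of (1), with the following property. Let $\tau\le\tau_*$, and let $h$ be sufficiently small, depending on $\tau$. Then $\|u_0-V^0\|\le\tau^2\le q_*$, and the scheme stops after $N\le C/\tau$ steps. For every $q_0\in[\|u_0-V^0\|,q_*]$, all hypotheses of Theorem 1 hold, and*

$$T_-<T^*\le T_+,\qquad T_+-T_-\le C(\tau+q_0),\qquad \frac{q_k^\pm+\zeta_k^\pm}{M_k}\le C\big(q_0+\tau M_k^{(p-1)/2}\big).$$

*In particular, $q_0=\|u_0-V^0\|$ gives $T_+-T_-=O(1/N)$.*

**Corollary 3.** *Assume (H). There is $C$ such that*

$$|T^*(\tilde u_0)-T^*(u_0)|\le C\|\tilde u_0-u_0\|$$

*for all $\tilde u_0$ sufficiently close to $u_0$ in $L^\infty(\Omega)$.*

## 3. Proof of Theorem 1

The first lemma is a version of Stampacchia's level-set argument [S].

**Lemma 4.** *Let $z_t=Lz+\operatorname{div}F$ on $(0,T)$, with zero initial and boundary values. Then $|z|\le C_*\varepsilon^{-1}\|F\|_{L^\infty(0,T;L^r)}$.*

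*Proof.* Put $F_*=\|F\|_{L^\infty(0,T;L^r)}$ and $B=F_*/(\varepsilon\sqrt d)$. For $l\ge0$ let $w=(z-l)_+$ and $\mu(l)=\sup_t|\{z(t)>l\}|$. Test the equation with $w$. The convection term vanishes, so

$$\tfrac12\tfrac{d}{dt}\|w\|_2^2+\varepsilon\|\nabla w\|_2^2\le F_*\,\mu(l)^{1/2-1/r}\|\nabla w\|_2 .$$

Apply the Gagliardo–Nirenberg inequality $\|\phi\|_{d/(d-1)}\le(2\sqrt d)^{-1}\|\nabla\phi\|_1$ to $\phi=w^2$. With Hölder's inequality this gives

$$\|w\|_2\le d^{-1/2}\mu(l)^{1/d}\|\nabla w\|_2 .$$

Hence $\frac d{dt}\|w\|_2^2\le0$ at almost every time at which $\|w\|_2>B\mu(l)^{1/2+\alpha}$. Since $w(0)=0$, this threshold is never exceeded. By Chebyshev's inequality,

$$(l'-l)\,\mu(l')^{1/2}\le B\mu(l)^{1/2+\alpha}\qquad(l'>l).$$

We may assume $B>0$. Set $l_0=0$ and $l_{j+1}=l_j+2B(4^{-j}|\Omega|)^\alpha$. By induction, $\mu(l_j)\le4^{-j}|\Omega|$. Thus $z\le\lim l_j=C_*F_*/\varepsilon$. The same argument applies to $-z$. ∎

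**Part (a).** Fix a sign, put $\tilde u(s)=u(\theta(s))$, and evaluate $L$ and $f$ at time $\theta(s)$. By definition, $LV=A+\operatorname{div}F$. Let $z$ solve

$$z_s=\theta'(Lz+\operatorname{div}F)$$

with zero initial and boundary values. Lemma 4, in the variable $t=\theta(s)$, gives $|z|\le\zeta_k$ on $I_k$.

Let $q(s)$ be the piecewise linear interpolant of the $q_k$. On $I_k$, the definition of $D_k$ and (2) give

$$\pm\big[\theta'\big(A+f(V\pm q+z)\big)-V_s\big]\le D_k+\theta'\Lambda_kc_k\tau_kD_k\le c_kD_k=q'.$$

Set $w=\pm(\tilde u-V-z)-q$, so that $\tilde u=V\pm q+z\pm w$. Since $L$ annihilates constants,

$$w_s-\theta'Lw=\pm\big[\theta'\big(A+f(\tilde u)\big)-V_s\big]-q'\le C|w|$$

on every compact interval on which $\theta<T^*$. Here $C$ comes from the local Lipschitz continuity of $f$. We have $w(0)\le0$, and $w_+\in H_0^1$ because $q\ge0$. Testing with $w_+$ and applying Gronwall's lemma gives $w_+=0$. This proves (a).

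**Part (b).** If $T^*\le\theta^+(t_N)$, every $t<T^*$ lies in the range of both clocks. Then (a) bounds $u$ from above and below on $[0,T^*)$, a contradiction.

**Part (c).** We use Kaplan's method [K]. We may assume $\theta^-(t_N)<T^*$. Put

$$Y(t)=\int u\psi,\qquad X(t)=\Big(\int|u|^p\psi\Big)^{1/p}\ge Y(t).$$

By (a), $Y(\theta^-(t_N))\ge Y_0$. By the Cauchy–Schwarz inequality and $p\ge2$,

$$Y'=\int u\,(\varepsilon\Delta\psi+a\cdot\nabla\psi)+\int f(u)\psi\ge X^p-\lambda X-b .$$

The last expression is at least $X^p/2$ for $X\ge Y_0$, and it is still positive for $X$ slightly below $Y_0$. So from time $\theta^-(t_N)$ onwards, $Y\ge Y_0$ and $Y'\ge Y^p/2$. Integration gives $T^*\le T_+$. ∎

## 4. A Liouville lemma

Put $\beta=1/(p-1)$. In this section, a *solution in $D$* is a bounded nonnegative solution of $v_t=\Delta v+v^p$ in $D$ that is continuous up to $\partial D$ and vanishes there. It is *entire* if it is defined for all $t$, and *ancient* if it is defined for $t<0$. A *sector* has opening in $(0,2\pi)$, so half-planes are included.

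We use three published results.

- **(L1)** Entire solutions in the plane or in a half-plane vanish [Q, Theorems 1 and 3].
- **(L2)** Ancient solutions in the plane are independent of $x$ ([MZ, Corollary 1.6] combined with [Q, Theorem 4]).
- **(L3)** The doubling lemma [PQS, Lemma 5.1]. Let $P=v^{(p-1)/2}$, let $\Gamma$ be a closed set in space-time, and use the parabolic distance. If $P\operatorname{dist}(\cdot,\Gamma)$ is unbounded, there are points $X_j$ such that $P(X_j)\operatorname{dist}(X_j,\Gamma)>2j$, and $P\le2P(X_j)$ within distance $j/P(X_j)$ of $X_j$.

**Lemma 5.** *Ancient solutions in a planar sector $D$ vanish.*

*Proof.* Place the vertex at $0$.

*Step 1: solutions with decay.* We adapt the energy method of Giga and Kohn [GK] to show that $v=0$ in two cases.

- If $v$ is entire and $v\le C(1+|x|)^{-2\beta}$, put $\kappa=0$ and $w=v$.
- If $v$ is ancient and $v\le C(-t)^{-\beta}$, put $\kappa=1$ and $w(y,s)=(-t)^\beta v(y\sqrt{-t},t)$, where $s=-\log(-t)$.

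In both cases $w$ is bounded on $D\times\mathbb R$. With $K=e^{-\kappa|y|^2/4}$, it satisfies

$$Kw_s=\operatorname{div}(K\nabla w)+(w^p-\kappa\beta w)K .$$

Boundary Hölder estimates and rescaled parabolic estimates for $v$ [LSU] give the following bounds, uniformly in $s$. For $|y|\le1$ we have $w+|y||\nabla w|\le C|y|^{\alpha_1}$ for some $\alpha_1>0$. For $|y|\ge1$ we have $|\nabla w|+|y||w_s|\le C|y|^{-2\beta-1}$ if $\kappa=0$, and $|\nabla w|+|w_s|\le C|y|$ if $\kappa=1$. Therefore the integrand of

$$E(s)=\int_D\Big(\frac{|\nabla w|^2}2+\frac{\kappa\beta w^2}2-\frac{w^{p+1}}{p+1}\Big)K$$

has an integrable majorant independent of $s$, and $E'=-\int_Dw_s^2K$. Near the vertex this identity is justified because a cut-off of $w$ solves the Dirichlet heat equation with right-hand side in $L^2$.

Since $E$ is bounded, $\iint w_s^2K<\infty$. So along any sequence $s_j\to\pm\infty$, a subsequence of $w(\cdot,s_j)$ converges in $C^1_{\rm loc}(D)$ to a steady state obeying the same bounds.

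Every such steady state is zero. Indeed, put $\varphi=2-\kappa|y|^2/2$, so that $\operatorname{div}(yK)=\varphi K$. Multiply the stationary equation by $y\cdot\nabla w+\varphi w/(p+1)$ and integrate by parts. The sides of $D$ contribute nothing, because $w=0$ there and $y$ is tangential. By the bounds above, the contributions of small and large circles tend to zero. The terms in $w^{p+1}$ cancel, and the coefficient of $\kappa\int\varphi w^2K$ is

$$\frac1{2(p+1)}-\frac\beta2+\frac\beta{p+1}=0 .$$

What remains is

$$\int_D\Big(\frac2{p+1}+\frac{\kappa(p-1)}{4(p+1)}|y|^2\Big)|\nabla w|^2K=0,$$

so the steady state vanishes.

By dominated convergence, $E(\pm\infty)=0$. Since $E$ is monotone, it is constant. Thus $w$ is itself a steady state, and $w=0$.

*Step 2: entire solutions.* Suppose $v$ is entire and $P|x|$ is unbounded. Apply (L3) with $\Gamma=\{0\}\times\mathbb R$, and rescale about $X_j$ to length $1/P(X_j)$. The vertex recedes to infinity. By Hölder estimates up to the boundary, a subsequence converges to an entire solution in the plane or a half-plane, with value $1$ at the origin. This contradicts (L1). So $v\le C(1+|x|)^{-2\beta}$, and $v=0$ by Step 1.

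*Step 3: ancient solutions.* Suppose $v$ is ancient and $P\sqrt{-t}$ is unbounded. The same argument with $\Gamma=\{t=0\}$ gives a nonzero entire solution in the plane or a sector. This contradicts (L1) or Step 2. So $v\le C(-t)^{-\beta}$, and $v=0$ by Step 1. ∎

## 5. The time-discrete scheme

From now on we assume (H), $\tau$ is small, and constants are independent of $\tau$ and $k$ unless stated otherwise. Let $J_k=(I-\tau_kL)^{-1}$, and define

$$Z^0=u_0,\qquad Z^k=J_k\big(Z^{k-1}+\tau_kf(Z^{k-1})\big),\qquad W^k=\frac{Z^k-Z^{k-1}}{\tau_k}.$$

In this section $M_k,\rho_k,\tau_k$ are given by (4) with $Z$ in place of $V$. Let $\nu$ be the first index with $M_\nu^{p-1}\ge2/\tau$ or $t_\nu\ge T^*+2$. We consider only $k\le\nu$. Put

$$\eta_k=\frac{\tau_k}{\rho_{k-1}},\qquad \mu_k=\tau_kM_{k-1}^{p-1}.$$

Then

$$\tau_k\eta_k=\tau^2,\qquad \tau^2\le\tau_k\le\rho_{k-1},\qquad \mu_k\le\min\{\eta_k,\sqrt{2\tau}\}. \tag{5}$$

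In particular, $\nu$ is finite and $t_\nu\le T^*+3$.

Each $J_k$ is a positive contraction on $L^\infty$. Hence $Z^k\ge-C$ and $M_k\le(1+C\mu_k)M_{k-1}$. It follows that, for some $C_0\ge1$,

$$0\le M_{k-1}^{1-p}-M_k^{1-p}\le C_0\tau_k,\qquad |\rho_k-\rho_{k-1}|\le C_0\tau_k,\qquad \tfrac12\le\frac{\rho_k}{\rho_{k-1}}\le2 . \tag{6}$$

Since $LZ^k$ is bounded, $Z^k$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. We extend it by zero. Let $Z(s)$ be the linear interpolant in time.

**Lemma 6.** *For $1\le k\le\nu$,*

$$\|W^k\|\le CM_{k-1}^p,\qquad \|LW^k\|\le CM_{k-1}^p/\rho_{k-1}.$$

*Moreover, with $W^0=Lu_0+f(u_0)$,*

$$\|W^k-W^{k-1}\|+\|Z_s-LZ-f(Z)\|_{L^\infty(\Omega\times I_k)}\le C\eta_kM_{k-1}^p. \tag{7}$$

*Proof.* Gaussian bounds imply that the contraction semigroup $e^{tL}$ is holomorphic on $L^\infty$ [AtE]. Thus $\|Le^{tL}\|\le C(1+1/t)$.

Write $E_{k,j}=J_k\cdots J_{j+1}$ and $E_{k,k}=I$. We claim that

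$$\|LE_{k,j}\|\le C/\ell,\qquad \ell=t_k-t_j>0. \tag{8}$$

If one of the steps involved satisfies $\tau_i>\ell/2$, use $\tau_iLJ_i=J_i-I$. Otherwise write $E_{k,j}=\mathbb E\,e^{SL}$, where $S$ is a sum of independent exponential random variables with means $\tau_{j+1},\dots,\tau_k$. In this case $\sum_{i<i'}\tau_i\tau_{i'}\ge\ell^2/4$, so

$$\mathbb E\,S^{-1}=\int_0^\infty\prod_i(1+\tau_i\xi)^{-1}\,d\xi\le\int_0^\infty\frac{d\xi}{1+\ell^2\xi^2/4}=\frac\pi\ell .$$

Since $\ell\le T^*+3$, this proves (8).

Now suppose $X^i=J_i(X^{i-1}+\tau_iG^i)$. Since $\tau_iLE_{k,i-1}=E_{k,i-1}-E_{k,i}$, summation by parts gives

$$LX^k=LE_{k,j}X^j+E_{k,j}G^{j+1}-G^k+\sum_{i=j+1}^{k-1}E_{k,i}(G^{i+1}-G^i).$$

Consequently

$$\|LX^k\|\le\|LE_{k,j}X^j\|+4\max_{i\le k}\|G^i\|+\sum_{i=j+2}^{k-1}\|G^{i+1}-G^i\|. \tag{9}$$

We apply (9) twice, writing $M=M_{k-1}$ and $\rho=\rho_{k-1}$.

*Bound for $W^k$.* Take $X=Z$ and $G^i=f(Z^{i-1})$. Let $j$ be the largest index with $t_k-t_j\ge M^{1-p}/(2p)$. By (8), the first term in (9) is at most $CM^p$. If there is no such index, take $j=0$ and bound that term by $\|Lu_0\|$. In either case $t_k-t_{j+1}<M^{1-p}/(2p)$.

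We have $\|G^{i+1}-G^i\|\le pM^{p-1}\tau_i\|W^i\|$ and $W^k=LZ^k+f(Z^{k-1})$. So

$$\|W^k\|\le CM_{k-1}^p+\tfrac12\max_{1\le i<k}\|W^i\|.$$

The first bound follows by induction, since $M_k$ is nondecreasing.

*Bound for $LW^k$.* The sequence $X=W$ satisfies the recursion with $G^1=0$ and, for $i\ge1$,

$$G^{i+1}=\frac{f(Z^i)-f(Z^{i-1})}{\tau_{i+1}}=\frac{\tau_i}{\tau_{i+1}}\,b^iW^i,\qquad b^i=\int_0^1f_v\big(Z^{i-1}+\xi\tau_iW^i\big)\,d\xi .$$

For $i\le k$ we have $\|G^i\|\le CM^{2p-1}\le CM^p/\rho$.

Let $0<\kappa\le1/(2C_0)$, and let $j$ be the largest index with $t_k-t_j\ge\kappa\rho$. It exists because $t_k\ge t_{k-1}+\tau^2\ge\rho$. For $j+2\le i\le k-1$, (6) gives $\rho_{i-1},\rho_i\in[\rho/2,2\rho]$ and

$$\Big|\frac{\tau_i}{\tau_{i+1}}-1\Big|+\Big|\frac{\tau_{i-1}}{\tau_i}-1\Big|\le\frac{C\tau_i}\rho .$$

Since $p\ge2$, we also have $\|b^i-b^{i-1}\|\le C\tau_iM^{2p-2}$. Finally, $W^i-W^{i-1}=\tau_i(LW^i+G^i)$. Using $M^{p-1}\le1/\rho$, we obtain

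$$\|G^{i+1}-G^i\|\le\frac{C\tau_i}{\rho}\Big(\frac{M^p}\rho+\|LW^i\|\Big).$$

These steps $\tau_i$ sum to at most $\kappa\rho$. Put $Q_k=\rho_{k-1}\|LW^k\|/M_{k-1}^p$. Then (8) and (9) give

$$Q_k\le\frac C\kappa+C\kappa\max_{1\le i<k}Q_i,$$

with $C$ independent of $\kappa$. Choose $\kappa$ with $C\kappa\le1/2$. Induction now bounds $Q_k$.

Finally, (7) follows from $W^k-W^{k-1}=\tau_k(LW^k+G^k)$ and the identity

$$Z_s-LZ-f(Z)=(t_k-s)LW^k+f(Z^{k-1})-f(Z)\quad\text{on }I_k. \qquad ∎$$

The next lemma says that a large discrete solution behaves like a solution of $v'=v^p$.

**Lemma 7.** *For each $\delta>0$ there are $M_\delta,\tau_\delta>0$ such that, if $\tau\le\tau_\delta$, $1\le k\le\nu$ and $M_k\ge M_\delta$, then*

1. $\|W^k-|Z^k|^p\|\le\delta M_k^p$;
2. $|Z^k(x)-Z^k(x')|\le\delta M_k$ *whenever* $x,x'\in\mathbb R^2$ *and* $|x-x'|\le\delta^{-1}M_k^{-(p-1)/2}$.

*Proof.* Suppose not. Then there is a sequence of triples $(\tau,k,x)$, with $\tau\to0$, $M:=M_k\to\infty$ and $x\in\Omega$, along which one of the assertions fails at $x$. Put $\ell=M^{-(p-1)/2}$ and

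$$v(y,s)=M^{-1}Z\big(x+\sqrt\varepsilon\,\ell y,\ t_k+\ell^2s\big),\qquad -t_k/\ell^2\le s\le0 .$$

By (6), $C_0t_k\ge M_0^{1-p}-\ell^2$. So $t_k$ is bounded away from zero, and these time intervals exhaust $(-\infty,0]$.

Fix $S>0$, and consider the indices $i\le k$ with $t_i\ge t_k-S\ell^2$. By (6), far enough along the sequence,

$$\ell^2\le\rho_i=M_i^{1-p}\le(1+C_0S)\ell^2 .$$

Also $\ell^2\ge\tau/4$. Hence $\eta_i$ and $\tau_i/\ell^2$ are comparable, and both are $O(\sqrt\tau)$. By Lemma 6, the following hold uniformly in the rescaled domain for $s,s'\in[-S,0]$:

$$-C/M\le v\le1,\qquad |v_s|\le C,\qquad v_s-\Delta v+\ell\varepsilon^{-1/2}a\cdot\nabla v-|v|^p=o(1),$$

$$|v_s(y,s)-v_s(y,s')|\le C|s-s'|+o(1). \tag{10}$$

In particular, $\Delta v-\ell\varepsilon^{-1/2}a\cdot\nabla v$ is bounded. The rescaled domains satisfy a uniform exterior cone condition. The interior and boundary Hölder estimates for elliptic equations [GT, §§8.9–8.10] therefore show that the functions $v(\cdot,s)$ are uniformly Hölder continuous on $\mathbb R^2$.

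Along a subsequence, the domains converge locally to the plane or a sector $D$, and $v\to v_\infty$ locally uniformly on $\mathbb R^2\times(-\infty,0]$. The limit is an ancient solution in $D$, extended by zero. By (L2) and Lemma 5, $v_\infty$ is independent of $y\in\mathbb R^2$, and $\partial_sv_\infty=v_\infty^p$.

Since the limit is constant in space, assertion 2 eventually holds at $x$. For $0<\xi\le1$, (10) gives

$$\Big|\frac{W^k(x)}{M^p}-\frac{v(0,0)-v(0,-\xi)}{\xi}\Big|\le C\xi+o(1).$$

Pass to the limit along the sequence and then let $\xi\to0$. This gives

$$\lim\frac{W^k(x)}{M^p}=v_\infty(0,0)^p=\lim\frac{|Z^k(x)|^p}{M^p}.$$

So assertion 1 also eventually holds at $x$, a contradiction. ∎

## 6. The spatial limit

**Lemma 8.** *Fix $\tau$ and run (3)–(4) for $\nu$ steps. As $h\to0$, the step lengths converge to those of §5. For each $k\le\nu$,*

$$U^k\to Z^k,\quad V^k\to Z^k,\quad A^k\to LZ^k\quad\text{in }L^\infty,$$

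$$F^k:=\sigma^k+\varepsilon\nabla V^k-aV^k\to0\quad\text{in }L^4 .$$

*Proof.* Constants in this proof may depend on $\tau$. We use induction on $k$.

For $k=0$, set $\omega=u_0$. For $k\ge1$, let $\omega\in H_0^1$ solve $L\omega=A^k$. Then $U^k$ is the dG approximation of $\omega$; this is the elliptic reconstruction of [MN]. By the induction hypothesis, $\tau_k$ converges to its positive time-discrete value. Testing (3) with $U^k$ bounds $\|U^k\|_2$. Hence

$$A^k=\frac{U^k-U^{k-1}}{\tau_k}-\Pi f(U^{k-1}) \tag{11}$$

is bounded in $L^2$.

In both cases, elliptic regularity on polygons [G] bounds $\omega$ in $H^{1+\varsigma}$ for some $\varsigma\in(\frac12,1)$. The standard dG error estimate, or the projection estimate if $k=0$, gives [EG]

$$\|\nabla_h(\omega-U^k)\|_2+h^{-1/2}\|[U^k]\|_{L^2(\text{edges})}\le Ch^\varsigma .$$

Here $\nabla_h$ is the elementwise gradient and $[\cdot]$ is the jump. The averaging estimate [KP] and an inverse inequality then give

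$$\|\nabla(\omega-V^k)\|_2+\|U^k-V^k\|\le Ch^\varsigma .$$

The flux $\phi=a\omega-\varepsilon\nabla\omega$ is bounded in $H^\varsigma$. Its Raviart–Thomas interpolant has divergence $-\Pi L\omega=-A^k$ and $L^2$ error $O(h^\varsigma)$ [EG]. Minimality of $\sigma^k$ gives $\|F^k\|_2\le Ch^\varsigma$, and so $\|\sigma^k-\phi\|_2\le Ch^\varsigma$.

Let $\bar\phi$ be the elementwise mean of $\phi$. By approximation and an inverse inequality,

$$\|\sigma^k-\phi\|_4\le Ch^{-1/2}\|\sigma^k-\bar\phi\|_2+\|\bar\phi-\phi\|_4\le Ch^{\varsigma-1/2}.$$

In the same way, $\|\nabla(V^k-\omega)\|_4\le Ch^{\varsigma-1/2}$. Thus $F^k\to0$ in $L^4$. Since $W_0^{1,4}\subset L^\infty$, both $V^k-\omega$ and $U^k-\omega$ tend to zero uniformly.

The projection $\Pi$ is uniformly bounded on $L^\infty$ and converges uniformly on each function in $C(\overline\Omega)$. This completes the case $k=0$. For $k\ge1$, (11) gives

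$$\omega=(I-\tau_kL)^{-1}\big(U^{k-1}+\tau_k\Pi f(U^{k-1})+\omega-U^k\big)\to Z^k\quad\text{in }L^\infty .$$

Hence $U^k,V^k\to Z^k$, and (11) gives $A^k\to LZ^k$. ∎

## 7. Proof of Theorem 2 and Corollary 3

From here on, $t_k,M_k,\rho_k,\eta_k,\mu_k$ refer to the fully discrete scheme. Fix

$$\delta=\min\big\{(1024p)^{-1},\ (2^{p+8}\varepsilon)^{-1/2}\big\}.$$

Let $n$ be the first index with $M_n^{p-1}\ge1/\tau$ or $t_n\ge T^*+1$. By Lemma 8, $n\le\nu$ for small $h$. The relations (5) hold for $k\le n$, now with $\mu_k\le\sqrt\tau$.

Apply Lemma 6, Lemma 7 with $\delta/2$, and Lemma 8. They give constants $C_1$ and $M_*$, independent of $\tau$, such that the following hold for small $\tau$, sufficiently small $h$, and $1\le k\le n$. Recall that $R=V_s-A-f(V)$.

**(P1)** On $\Omega\times I_k$ we have $|R|\le C_1\eta_kM_{k-1}^p$, $|V_s|\le C_1M_{k-1}^p$ and $V\ge-C_1$. Also $\zeta_k\le\tau^2$ and $\|u_0-V^0\|\le\tau^2$.

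**(P2)** If $M_k\ge M_*$, then $V_s\ge|V^k|^p-\delta M_k^p$ on $\Omega\times I_k$. Moreover, $V^k$, extended by zero, satisfies assertion 2 of Lemma 7.

Here $\zeta_k$ does not depend on the clock, because $a$ is independent of time.

By (P1), $V$ changes by at most $C_1\sqrt\tau M_{k-1}$ on $I_k$, and $M_0^{1-p}-M_k^{1-p}\le Ct_k$. Enlarge $M_*$ so that $M_*>\max\{C_1,\|u_0\|+1\}$ and so that $M_k\ge M_*$ implies $\rho_k=M_k^{1-p}$. Let $m$ be the first index with $M_m\ge M_*$, or $m=n$ if there is none up to $n$.

### Step 1: growth and the number of steps

We claim that $M_k=\max V^k$ whenever $M_k\ge M_*$, and that

$$M_k\ge\big(1+\tfrac34\mu_k\big)M_{k-1}\qquad(m<k\le n). \tag{12}$$

The first claim holds at the first such index, because the running maximum has just increased and $V\ge-C_1>-M_*$. Suppose it holds at $k-1$. At a maximum point of $V^{k-1}$, (P2) gives

$$V_s\ge\big((1-C_1\sqrt\tau)^p-2\delta\big)M_{k-1}^p\ge\tfrac34M_{k-1}^p .$$

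This proves (12). The running maximum has increased again, so the first claim holds at $k$.

By (4),

$$n\tau=\sum_{k\le n}\frac{\tau_k}{\sqrt{\rho_{k-1}}}\le\sum_{k\le n}\frac{\tau_k}{\sqrt{t_{k-1}+\tau^2}}+\sum_{k\le n}\tau_kM_{k-1}^{(p-1)/2}.$$

Since $\tau_k\le t_{k-1}+\tau^2$, the first sum on the right is at most $C\sqrt{t_n+\tau^2}\le C$. In the second sum, the terms with $k\le m$ contribute at most $t_nM_*^{(p-1)/2}$. For $k>m$, (12) gives

$$\tau_kM_{k-1}^{(p-1)/2}=\mu_kM_{k-1}^{-(p-1)/2}\le C\big(M_{k-1}^{-(p-1)/2}-M_k^{-(p-1)/2}\big),$$

and these terms telescope. Hence

$$n\le C/\tau. \tag{13}$$

### Step 2: the relative error stays small

Fix a sign and put $e_k=q_k/M_k$. We show by induction that $e_k\le e_*$, where $e_*\le1/(64p)$ is a small constant depending only on $p$. This holds at $k=0$ if $q_*\le e_*$.

Assume it holds up to $k-1$, and write $M=M_{k-1}$ and $q=q_{k-1}$. Then $\gamma_k=32pe_{k-1}\le\frac12$. The expression maximised in $D_k$ equals

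$$-\gamma_kV_s\mp\theta'R\pm\theta'\big(f(V\pm q+\xi)-f(V)\big).$$

By (P1) and $\zeta_k\le\tau^2\le\eta_k$, it is at most

$$q\Big[-\frac{32p}MV_s+2p\big(|V|+q+\zeta_k\big)^{p-1}\Big]+C\eta_kM^p. \tag{14}$$

*Case $k\le m$.* Here $M<M_*$, so $D_k\le C(q+\eta_k)$. By (5),

$$q_k\le(1+C\tau_k)q_{k-1}+C\tau^2 .$$

Gronwall's lemma and (13) give

$$e_k\le q_k\le C(q_0+\tau). \tag{15}$$

*Case $k>m$.* Put $X=|V^k(x)|/M\le2$. By (P2), the bracket in (14) is at most

$$M^{p-1}\Big[2pX^{p-1}-32pX^p+64p\delta+C_pe_*+C\sqrt\tau\Big],$$

where $C_p$ depends only on $p$. This is where the change of clock is used:

$$\max_{X\ge0}\big(2pX^{p-1}-32pX^p\big)=2\Big(\frac{p-1}{16p}\Big)^{p-1}\le\frac18 .$$

Also $64p\delta\le\frac1{16}$. For small $e_*$ and $\tau$ we conclude that $D_k\le\frac14M^{p-1}q+C\eta_kM^p$. Therefore

$$q_k\le\big(1+\tfrac12\mu_k\big)q_{k-1}+C\mu_k\eta_kM .$$

Divide by $M_k$ and use (12):

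$$e_k\le\big(1-\tfrac18\mu_k\big)e_{k-1}+C\mu_k\eta_k. \tag{16}$$

In this case $\eta_k=\tau M_{k-1}^{(p-1)/2}\le\sqrt\tau$. By (16), $e_k\le\max\{e_{k-1},8C\eta_k\}$. Together with (15), this gives

$$e_k\le C\big(q_0+\tau M_{k-1}^{(p-1)/2}\big)\le C(q_0+\sqrt\tau). \tag{17}$$

For small $q_*$ and $\tau_*$, (15) and (17) close the induction. Moreover $\tau_k\theta'\Lambda_k\le C\mu_k\le\frac12$, so every step satisfies (2). Since $\zeta_k\le\tau^2$, the pointwise bound in Theorem 2 also follows.

### Step 3: the drift of the clocks

For $k>m$, multiply (16) by $M_{k-1}^{1-p}$ and use (5):

$$\tfrac18\tau_ke_{k-1}\le e_{k-1}M_{k-1}^{1-p}-e_kM_k^{1-p}+C\tau^2 .$$

Sum over $k>m$, and use (15) for the earlier steps. With (13) we obtain

$$|\theta^\pm(t_n)-t_n|=32p\sum_{k\le n}\tau_ke_{k-1}\le C(q_0+\tau+n\tau^2)\le C(q_0+\tau). \tag{18}$$

Theorem 1(b), applied on $[0,t_n]$, gives $t_n<T^*+C(q_0+\tau)$. For small $q_*$ and $\tau_*$, this is less than $T^*+1$. By the definition of $n$, we must then have $M_n^{p-1}\ge1/\tau$. Thus $n=N$, and $N\le C/\tau$.

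### Step 4: the upper bound

For small $\tau$ we have $M_N\ge M_*$, so $V^N(x_0)=M_N$. By (P2) and the choice of $\delta$,

$$V^N\ge(1-\delta)M_N\quad\text{on }\overline{B(x_0,r_0)} .$$

In particular this closed ball lies in $\Omega$, so $\psi\in C_c^2(\Omega)$. Furthermore,

$$Y_0\ge(1-\delta-e_*-\tau^2)M_N\ge M_N/2 .$$

Since $M_N^{p-1}\ge1/\tau$, for small $\tau$ we have

$$\lambda\le\tfrac18(M_N/2)^{p-1}+CM_N^{(p-1)/2}\le\tfrac14Y_0^{p-1},\qquad b\le\tfrac14Y_0^p .$$

So Theorem 1(c) applies, and $Y_0^{1-p}\le2^{p-1}\tau$. With (18), this gives $T_+-T_-\le C(q_0+\tau)$. Theorem 2 is proved. ∎

### Proof of Corollary 3

Let $e=\|\tilde u_0-u_0\|\le q_*/2$. Run the scheme from $u_0$, with $\tau$ and $h$ small, and take $q_0=e+\tau^2$. Given $(V,\sigma)$, Theorem 1 uses the initial datum only through the requirement that it lie within $q_0$ of $V^0$. Both $u_0$ and $\tilde u_0$ satisfy this. So both blow-up times lie in $[T_-,T_+]$, and they differ by at most $C(e+\tau+\tau^2)$. Let $\tau\to0$. ∎
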